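# Mechanisms for Multi-Unit Auctions with Several Goods

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine, up to a constant factor, how well welfare can be approximated in multi-unit auctions with a fixed number $d$ of distinct goods, large supplies, and general valuations given by black boxes. We give a deterministic truthful polynomial-time mechanism that obtains a $1/\kappa$ fraction of the optimal welfare, where $\kappa=\lfloor(1+\sqrt{8d+1})/2\rfloor\approx\sqrt{2d}$. The best previous guarantee was $1/(d+1)$. The ratio $1/\kappa$ is exactly optimal among VCG-based mechanisms, for every $d$. Moreover, no efficient algorithm, truthful or not, can guarantee more than about $1/\sqrt d$. For two goods our mechanism is optimal among all efficient algorithms.

## 1. Introduction

A mechanism is *truthful* if no bidder can gain by misreporting his valuation. A basic question of Algorithmic Mechanism Design is how much welfare must be given up by a mechanism that is both truthful and computationally efficient.

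We study this question when a few kinds of goods are sold in large quantities, as with bandwidth in several bands, or processors and memory in a data center. There are $n$ bidders and $d$ goods, with at most $m$ identical units of each good. A bidder has a value for every vector of quantities, and we assume only that receiving more never hurts him. We think of $d$ as fixed and of $m$ as large, so an efficient mechanism must run in time polynomial in $n$ and $\log m$.

The case $d=1$ is the classical multi-unit auction. The case $m=1$ is a combinatorial auction, which for fixed $d$ is solved exactly by dynamic programming. With several goods and large supplies together, the best achievable approximation ratio was not known, even if incentives are ignored.

### 1.1 VCG-Based Mechanisms

An algorithm is *maximal in range* (MIR) if it fixes a set of allocations before seeing the bids and always returns the best member of this set. VCG payments make any such algorithm truthful (Nisan & Ronen, 2007). We call the resulting mechanisms *VCG-based*.

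Our starting point is the $\frac12$-approximation of Dobzinski and Nisan (2010) for a single good. They cut the supply into polynomially many equal bundles and allocate these optimally. Rounding an optimal allocation up to whole bundles takes extra units, and they obtain these units by discarding the bidder who holds the most. If that bidder is too valuable to discard, he can instead receive everything. With $d$ goods the same argument discards up to $d$ bidders and yields $1/(d+1)$.

We observe that the rounding of a good can be paid for by *either* of its two largest holders. The second holder may own very little, so the bundle size has to be chosen at his scale, and the quantity of the largest holder has to be measured downward from the full supply. Each good then imposes a single constraint: its two largest holders may not both be kept. These constraints form a graph with at most $d$ edges, and such a graph can be colored with about $\sqrt{2d}$ colors. Keeping the most valuable color class gives our guarantee, and the complete graph gives the matching lower bound.

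### 1.2 Previous Work and Our Results

Dobzinski and Nisan (2010) consider only one good, and prove that $\frac12$ is optimal there among VCG-based mechanisms. Krysta, Telelis, and Ventre (2015) extend their approach to a constant number of goods. They obtain approximation schemes for multi-minded and for submodular bidders, and a $\frac1{d+1}$-approximation for general valuations. To our knowledge this guarantee has not been improved, and no lower bound growing with $d$ was known in this setting.

Throughout the paper we write

$$\kappa=\max\Big\{k:\tbinom k2\le d\Big\}\approx\sqrt{2d},\qquad \lambda=\max\Big\{k:2\tbinom k2\le d\Big\}\approx\sqrt d .$$

**Theorem:** There is a deterministic truthful $\frac1\kappa$-approximation mechanism for $d$ goods and general valuations. It uses only value queries and runs in time $(n\log m)^{O(d)}$.

We prove two lower bounds. Both hold for arbitrary queries and unlimited computation.

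**Theorem:** For every fixed $d$, a VCG-based mechanism that guarantees more than $\frac1\kappa$ requires $\Omega(m)$ bits of communication.

**Theorem:** For every fixed $d\ge2$ and $\alpha>\frac1\lambda$, any $\alpha$-approximation algorithm requires $\Omega(m)$ bits of communication, even if it is randomized and not truthful.

Thus the optimal ratio is $\Theta(1/\sqrt d)$, and deterministic truthfulness costs a factor of at most $\sqrt2+o(1)$ as $d$ grows. For two goods $\kappa=\lambda=2$, so it costs nothing.

Section 5 gives three further results:

- For subadditive valuations, the same mechanism guarantees $\frac{\kappa+1}{2\kappa}$. This too is exactly optimal among VCG-based mechanisms.
- If no bidder wants more than a $1/B$ fraction of any good, we obtain $\Omega(d^{-1/(B+1)})$, which is optimal up to a constant among all efficient algorithms. We also obtain $1-\frac{1+\ln d}{B+1}$. Bartal, Gonen, and Nisan (2003) studied such bounded demands. Their mechanism has a weaker ratio, but its running time is polynomial in $d$.
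- The exponent in the number of queries can be reduced from $O(d)$ to $O(\sqrt d/\epsilon)$, at the cost of a factor $1+\epsilon$ in welfare.

Several of our tools come from earlier work. Geometric scales and a bidder who takes the remainder appear in Section 5 of Dobzinski and Nisan (2010). Our first lower bound follows their method of showing that the range must be rich, and then embeds the instances of Nisan and Segal (2006). The second follows Nisan (2002) in reducing from multiparty disjointness. Using goods as the edges of a graph on the bidders goes back to Lehmann, O'Callaghan, and Shoham (2002).

### 1.3 Discussion and Open Questions

We do not know the exact constant for mechanisms that are not VCG-based. It lies between $1/\kappa$ and $1/\lambda$, and it would be interesting to know whether randomized truthful mechanisms can reach $1/\lambda$.

Our running time is polynomial only for fixed $d$. For VCG-based mechanisms some exponential dependence is unavoidable. Qiu and Weinberg (2024) show that for $\tau=\Omega(\log d)$, an MIR algorithm with communication $2^\tau$ guarantees only $O(\tau/d)$, even when each good has one unit. A ratio of order $1/\sqrt d$ therefore needs communication $2^{\Omega(\sqrt d)}$. Section 5.2.3 matches this exponent, up to logarithmic factors, for the number of queries. We do not know how to match it for the running time.

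### Paper Organization

Section 2 fixes the model. Section 3 presents the mechanism and Section 4 proves the lower bounds. Section 5 states the argument in a general form and applies it.

## 2. Preliminaries

### 2.1 The Setting

There are $n\ge2$ bidders and $d$ goods. Good $g$ has $m_g\ge1$ units, and $m\ge2$ is an upper bound on all supplies. A *bundle* is an integer vector $x$ with $0\le x_g\le m_g$. Bundles are compared coordinatewise. Bidder $i$ has a non-decreasing valuation $v_i$ on bundles, with $v_i(0)=0$.

An *allocation* gives each bidder $i$ a bundle $x_i$ such that $\sum_i x_{ig}\le m_g$ for every $g$. Its welfare is $\sum_i v_i(x_i)$, and OPT is the maximum welfare. An *$\alpha$-approximation* always obtains welfare at least $\alpha\cdot\mathrm{OPT}$, in expectation if it is randomized.

Given an integer $B\ge1$, let $q_g=\lfloor m_g/B\rfloor$. A valuation is *$B$-bounded* if $v(x)=v(\min(x,q))$ for all $x$, where the minimum is coordinatewise. Every valuation is $1$-bounded. A valuation is *subadditive* if $v(x+y)\le v(x)+v(y)$ whenever $x+y$ is a bundle.

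Our mechanisms use *value queries*, which return $v_i(x)$ for a given $x$. Our lower bounds allow the bidders to write arbitrary messages on a shared blackboard, whose contents determine the allocation. They count only the bits written.

### 2.2 Truthfulness

A deterministic mechanism maps reported valuations to an allocation and payments. It is *truthful* if, whatever the others report, each bidder maximizes his value minus his payment by reporting his true valuation.

**Definition 2.1** *An algorithm is MIR if there is a set $\mathcal R$ of allocations, independent of the valuations, such that the algorithm always outputs an allocation of maximum welfare in $\mathcal R$.*

**Proposition 2.2 (Nisan & Ronen, 2007)** *Suppose an MIR algorithm outputs $x$ and charges bidder $i$ the amount $\max_{y\in\mathcal R}\sum_{j\ne i}v_j(y_j)-\sum_{j\ne i}v_j(x_j)$. The resulting mechanism is truthful.*

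The payments are computed by $n$ further runs of the algorithm, each with one valuation replaced by zero. It therefore suffices to design MIR algorithms.

## 3. The Basic Mechanism

We define a range, show that it contains a good allocation, and then show how to optimize over it. The range has the parameter $B$ of Section 2.1. The main theorem uses $B=1$, so that $q_g=m_g$. We state the rounding lemma for all $B$, since Section 5 needs it.

### 3.1 The Range

**Definition 3.1** *For a good $g$ and a power of two $1\le b\le m$, let*

$$G_g(b)=\{0,1,\dots,q_g\}\cap\{\,cb,\ q_g-cb\ :\ c=0,1,\dots,4n^2\,\}.$$

*An allocation $x$ is* round *if for each good $g$ there is a $b_g$ such that $x_{ig}\in G_g(b_g)$ for all bidders $i$.*

Let $\mathcal R$ be the set of round allocations. The next definition describes when a good has enough spare units to be rounded.

**Definition 3.2** *Let $y$ be an allocation with $y_i\le q$ for all $i$, and let $h_g=m_g-\sum_i y_{ig}$. We say that $y$ is* loose on $g$ *if at most $B$ bidders have $y_{ig}>2h_g+1$.*

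**Lemma 3.3** *If $y$ is loose on $g$, then there are a power of two $b\le m$ and quantities $x_{ig}\in G_g(b)$ such that $x_{ig}\ge y_{ig}$ for all $i$, and $\sum_i x_{ig}\le m_g$.*

**Proof:** We omit the index $g$ from $x,y,h$ and $q$. Let $b$ be the largest power of two that is at most $\max(1,h/n)$. Then $n(b-1)\le h$. Also $h<2nb$, and since both sides are integers, $2h+1<4nb$.

Let $T$ be the set of bidders with $y_i>2h+1$. For $i\notin T$, set $x_i=\min(q,\,b\lceil y_i/b\rceil)$. Since $\lceil y_i/b\rceil\le4n$, this number is in $G_g(b)$.

Now let $i\in T$. Since $|T|\le B$ we have $|T|\,q\le m_g$, and so

$$q-y_i\ \le\ \sum_{j\in T}(q-y_j)\ \le\ m_g-\sum_{j\in T}y_j\ =\ h+\sum_{j\notin T}y_j\ \le\ n(2h+1)\ <\ 4n^2b .$$

Hence $x_i=q-b\lfloor (q-y_i)/b\rfloor$ is in $G_g(b)$.

In both cases $y_i\le x_i\le y_i+b-1$. The rounding adds at most $n(b-1)\le h$ units, and these are available. $\square$

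### 3.2 A $\frac1\kappa$-Approximation for General Valuations

Let $B=1$ and fix an optimal allocation $o$. For each good, order the bidders by the number of units they hold in $o$, breaking ties arbitrarily, and join the first two by an edge. We call the resulting graph on the bidders the *conflict graph*. For a set $I$ of bidders, let $o^I$ be the allocation that gives $o_i$ to each $i\in I$ and nothing to the others.

**Lemma 3.4** *The bidders can be partitioned into at most $\kappa$ independent sets of the conflict graph. For every independent set $I$, the allocation $o^I$ is loose on all goods.*

**Proof:** Take a proper coloring with the minimum number $\chi$ of colors. Every two color classes are joined by an edge, since otherwise they could be merged. There are at most $d$ edges, so $\binom\chi2\le d$ and $\chi\le\kappa$.

Let $I$ be independent, and let $a$ and $a'$ be the first and second holders of good $g$. At least one of them is outside $I$, so $o^I$ leaves $h_g\ge o_{a'g}$ units unallocated. Every bidder other than $a$ holds at most $o_{a'g}\le h_g$ units. $\square$

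**Lemma 3.5** *Some round allocation has welfare at least $\mathrm{OPT}/\kappa$.*

**Proof:** One of the independent sets $I$ of Lemma 3.4 satisfies $\sum_{i\in I}v_i(o_i)\ge\mathrm{OPT}/\kappa$. Apply Lemma 3.3 to $o^I$, one good at a time. The result is a round allocation in which each $i\in I$ receives at least $o_i$. $\square$

The conflict graph is used only in the analysis. The mechanism searches all of $\mathcal R$.

**Lemma 3.6** *For every $B$, an optimal round allocation can be found in time $(n\log m)^{O(d)}$.*

**Proof:** We try all vectors $(b_1,\dots,b_d)$, of which there are at most $(1+\log_2m)^d$. Fix one, and let $G=\prod_gG_g(b_g)$, so that $|G|\le(8n^2+2)^d$.

A sum of at most $n$ elements of $G_g(b_g)$ has the form $aq_g+cb_g$ with $0\le a\le n$ and $|c|\le4n^3$. Hence only $n^{O(d)}$ vectors $s$ are sums of at most $n$ bundles of $G$. For each such $s$, let $F(i,s)$ be the largest value obtained by giving bidders $1,\dots,i$ bundles of $G$ whose sum is exactly $s$, and $-\infty$ if this is impossible. Then $F(0,0)=0$ and

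$$F(i,s)=\max_{x\in G}\big(v_i(x)+F(i-1,s-x)\big).$$

We fill the table and take the largest $F(n,s)$ with $s_g\le m_g$ for all $g$. The best result over all choices of $(b_1,\dots,b_d)$ is optimal in $\mathcal R$. $\square$

Together with Proposition 2.2, these lemmas give the main theorem.

**Theorem 3.7** *There is a deterministic truthful VCG-based mechanism that gives a $\frac1\kappa$-approximation for $d$ goods and general valuations. It uses value queries and runs in time $(n\log m)^{O(d)}$.*

## 4. Lower Bounds

In this section every good has exactly $m$ units. Goods and bidders that are not mentioned are irrelevant: such goods add no value, and such bidders have the zero valuation. We write $[P]$ for $1$ if $P$ holds and $0$ otherwise.

### 4.1 VCG-Based Mechanisms

**Proposition 4.1** *Let $n\ge\kappa$. Suppose that an MIR algorithm guarantees more than $\frac1\kappa$ for general valuations, or more than $\frac{\kappa+1}{2\kappa}$ for subadditive valuations. Then its communication complexity is at least $\frac{m-1}d-2$.*

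**Proof:** We first show that the range contains many exact splits of one good between two bidders.

Assign a distinct good to each pair of bidders among $1,\dots,\kappa$. For $t\in\{1,\dots,m-1\}$, let $z_i(t)$ be the bundle with $t$ units of good $\{i,j\}$ for every $j>i$, and $m-t$ units of good $\{i,j\}$ for every $j<i$. The bundles $z_1(t),\dots,z_\kappa(t)$ form an allocation. Call bidder $i$ *satisfied* if he receives at least $z_i(t)$.

In the general case, take $v_i(x)=[x\ge z_i(t)]$. The optimum is $\kappa$, so the algorithm obtains more than $1$. In the subadditive case, take $v_i(x)=[x\ne0]+[x\ge z_i(t)]$. This valuation is subadditive because every nonzero bundle is worth $1$ or $2$. The optimum is $2\kappa$, so the algorithm obtains more than $\kappa+1$.

In either case the output satisfies two bidders $i<j$. It must give them exactly $t$ and $m-t$ units of good $\{i,j\}$. There are at most $d$ pairs, so one pair $i<j$ occurs for a set $D$ of at least $(m-1)/d$ values of $t$. Let $g$ be the good of this pair.

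We now reduce from set disjointness on $D$. Given $X,Y\subseteq D$, let $K=2m+1$ and define

$$v_i(x)=K+2x_g+[x_g\in X],\qquad v_j(x)=K+2x_g+[m-x_g\in Y]$$

when $x_g>0$. Both values are $0$ when $x_g=0$, and all other bidders have the zero valuation. These valuations are non-decreasing. They depend only on $x_g$, and their nonzero values lie between $K$ and $2K$, so they are subadditive.

No allocation has welfare above $2K+2m+2$. This welfare is attained exactly when $i$ and $j$ receive $t$ and $m-t$ units of $g$ for some $t\in X\cap Y$. The range contains such an allocation for every $t\in D$. Hence the MIR algorithm attains $2K+2m+2$ if and only if $X\cap Y\ne\emptyset$.

Once the allocation is known, the two bidders can test this with one more bit each. Deterministic set disjointness on $D$ requires at least $|D|$ bits (Kushilevitz & Nisan, 1997). $\square$

The proof depends only on the welfare that the algorithm obtains. It therefore also covers every algorithm whose welfare always equals that of an MIR algorithm.

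### 4.2 Arbitrary Algorithms

With two goods per pair of bidders we can dispense with the MIR assumption. We use the following result.

**Lemma 4.2 (Chakrabarti, Khot, & Sun, 2003)** *Suppose that $k\ge2$ players hold sets $X_1,\dots,X_k\subseteq\{1,\dots,s\}$, which either are pairwise disjoint or have an element common to all of them. Every randomized blackboard protocol that distinguishes the two cases with small constant error uses $\Omega(s/(k\log k))$ bits.*

**Proposition 4.3** *Fix $d$, $B$ and $k>B$ with $2\binom k{B+1}\le d$, and fix $\alpha>B/k$. Let $m$ be a multiple of $B(B+1)$. Every $\alpha$-approximation algorithm for $k$ bidders with $B$-bounded valuations uses $\Omega(m)$ bits of communication, even if it is randomized.*

**Proof:** Write $m=B(B+1)s$, so that $q_g=(B+1)s$. Assign two distinct goods $E^+$ and $E^-$ to each set $E$ of $B+1$ bidders. For $t\in\{1,\dots,s\}$ we define bundles $z_1(t),\dots,z_k(t)$. If $i<j$ are the two smallest members of $E$, the quantities of its two goods are as follows.

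| | $z_i(t)$ | $z_j(t)$ | other members of $E$ | bidders outside $E$ |
|---|---|---|---|---|
| $E^+$ | $Bs+t$ | $Bs-t$ | $Bs$ | $0$ |
| $E^-$ | $Bs-t$ | $Bs+t$ | $Bs$ | $0$ |

All entries lie between $0$ and $(B+1)s$, and each good is used exactly $m$ times.

Given an instance of Lemma 4.2, bidder $\ell$ has value $1$ for a bundle that is at least $z_\ell(t)$ for some $t\in X_\ell$, and value $0$ for any other bundle. These valuations are $B$-bounded. If the sets have a common element, then $\mathrm{OPT}=k$.

Suppose instead that the sets are pairwise disjoint, and that all members of some $E$ receive value $1$. Let $t_i\in X_i$ and $t_j\in X_j$ witness this for its two smallest members. The supply of $E^+$ forces $t_i\le t_j$, and the supply of $E^-$ forces $t_j\le t_i$. This contradicts disjointness, so $\mathrm{OPT}\le B$.

In the first case an $\alpha$-approximation obtains welfare above $B$ with probability at least $(\alpha k-B)/(k-B)$, a positive constant. In the second case it never does. We run it a constant number of times and let the bidders announce their values after each run. This distinguishes the two cases, so the algorithm uses $\Omega(s)=\Omega(m)$ bits. $\square$

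Taking $B=1$ and $k=\lambda$ gives the second lower bound of the introduction.

## 5. A General Construction and Applications

The argument of Section 3 separates into a rounding step, which does not involve the valuations, and a combinatorial choice of who pays for the rounding. We record the first step and then vary the second.

### 5.1 The Construction

Suppose that the valuations are $B$-bounded, and fix an optimal allocation $o$. We may assume that $o_i\le q$ for all $i$. If $n>B$, the *edge* of a good is the set of its $B+1$ largest holders in $o$, with ties broken arbitrarily. If $n\le B$, there are no edges. A set of bidders is *free* if it contains no edge.

**Theorem 5.1** *The MIR mechanism over round allocations is truthful and runs in time $(n\log m)^{O(d)}$. Its welfare is at least that of every allocation that is loose on all goods. In particular, it is at least $\sum_{i\in I}v_i(o_i)$ for every free set $I$.*

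**Proof:** The first two statements follow from Proposition 2.2 and Lemmas 3.6 and 3.3. For the last, we show that $o^I$ is loose on each good $g$. This is immediate if $n\le B$. Otherwise some member of the edge of $g$ is outside $I$. Then $h_g$ is at least the $(B+1)$-st largest holding of $g$, so at most $B$ bidders hold more than $h_g$ units. $\square$

### 5.2 Applications of the Construction

#### 5.2.1 A $\frac{\kappa+1}{2\kappa}$-Approximation for Subadditive Valuations

Here $B=1$. A subadditive bidder need not be discarded, because halving his bundle frees enough units.

Let $I$ be an independent set of the conflict graph with $\sum_{i\in I}v_i(o_i)\ge\mathrm{OPT}/\kappa$. Put $y_i=o_i$ for $i\in I$, and $y_i=\lceil o_i/2\rceil$ coordinatewise for $i\notin I$.

Let $a'$ be the second holder of good $g$. One of the two largest holders is halved, so $h_g\ge\lfloor o_{a'g}/2\rfloor$. Thus every bidder except the largest holder has at most $o_{a'g}\le2h_g+1$ units, and $y$ is loose on $g$.

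By subadditivity and monotonicity,

$$v_i(o_i)\le v_i(\lceil o_i/2\rceil)+v_i(\lfloor o_i/2\rfloor)\le2v_i(\lceil o_i/2\rceil).$$

The welfare of $y$ is therefore at least $\frac12\mathrm{OPT}+\frac12\sum_{i\in I}v_i(o_i)\ge\frac{\kappa+1}{2\kappa}\mathrm{OPT}$. By Theorem 5.1, the mechanism of Theorem 3.7 achieves this ratio. Proposition 4.1 shows that no efficient VCG-based mechanism does better.

#### 5.2.2 Bounded Demands

**Theorem 5.2** *For $B$-bounded valuations, the mechanism of Theorem 5.1 obtains at least*

$$\max\Big\{\frac1{7\,d^{1/(B+1)}},\ \ 1-\frac{1+\ln d}{B+1}\Big\}\cdot\mathrm{OPT}.$$

**Proof:** Give bidder $i$ the weight $v_i(o_i)$. We must find a free set of large weight.

For the first bound, let $r=d^{1/(B+1)}$. Call a bidder *high* if he lies in the edges of more than $r^B$ goods, and *low* otherwise. There are fewer than $(B+1)r$ high bidders. Split them into at most $2r+1\le3r$ sets of size at most $B$. Each of these sets is free.

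Next, sample each low bidder independently with probability $p=1/(2r)$, and remove every bidder who lies in a fully sampled edge. What remains is free. Each low bidder remains with probability at least $p(1-r^Bp^B)\ge1/(4r)$.

So if $W$ is the largest weight of a free set, the high bidders weigh at most $3rW$ and the low bidders at most $4rW$. Hence $W\ge\mathrm{OPT}/(7r)$.

For the second bound we use the transversal argument of Alon (1990). We may assume that $p=\frac{\ln d}{B+1}\le1$, since the bound is otherwise negative. Discard each bidder independently with probability $p$. The expected number of edges left intact is at most $d(1-p)^{B+1}\le1$. From each intact edge discard its lightest member, who weighs at most $\mathrm{OPT}/(B+1)$. The remaining set is free, and the expected weight discarded is at most $\frac{1+\ln d}{B+1}\mathrm{OPT}$. $\square$

The first bound is optimal up to an absolute constant. Let $k=\lfloor(B+1)(d/2)^{1/(B+1)}/e\rfloor$. If $k\le B$, then $d^{1/(B+1)}=O(1)$ and there is nothing to prove. Otherwise $\binom k{B+1}\le\big(\frac{ek}{B+1}\big)^{B+1}\le d/2$. Proposition 4.3 then rules out every ratio above $B/k=O(d^{-1/(B+1)})$.

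#### 5.2.3 Fewer Queries

We return to general valuations and $B=1$. We now bound only the number of queries, and not the computation. The grouping of bidders below adapts an argument that Qiu and Weinberg (2024) use for goods with one unit.

**Theorem 5.3** *For every integer $\tau\ge1$ there is a truthful VCG-based mechanism that makes $(nd\log m)^{O(\tau)}$ value queries and gives a $\frac1{\kappa+2d/\tau}$-approximation.*

**Proof:** Call a bundle $x$ *simple* if there is an integer $j\ge0$ such that $x_g=\lfloor m_g/2^j\rfloor$ for all but at most $10\tau$ goods, and each exceptional coordinate belongs to $G_g(b)$ for some $b$. The empty bundle and the full supply are simple. Only $O(\log m)$ values of $j$ give distinct bundles, so there are $(nd\log m)^{O(\tau)}$ simple bundles. The mechanism queries all of them and is MIR over the allocations that consist of simple bundles.

Define the *size* of bidder $i$ as $\sigma_i=\sum_go_{ig}/m_g$, so that $\sum_i\sigma_i\le d$. Scan each independent set of Lemma 3.4 and cut it into groups, opening a new group whenever the next bidder would bring the current group's size above $\tau$. Each group is a single bidder or has size at most $\tau$. Any two consecutive groups of the same independent set have total size above $\tau$. There are therefore at most $\kappa+2d/\tau$ groups in all.

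It suffices to show that for each group $I$, some allocation in the range gives every $i\in I$ at least $o_i$. A single bidder can receive the full supply, so assume that $I$ has size at most $\tau$. Bidders outside $I$, and bidders with $o_i=0$, receive nothing. For each other bidder, choose a power $\theta_i$ of $\frac12$ with

$$\frac{\sigma_i}{8\tau}<\theta_i\le\frac{\sigma_i}{4\tau}.$$

Then $\sum_i\theta_i\le\frac14$.

Call a good $g$ *crowded* if $\sum_{i\in I}o_{ig}>m_g/2$. Fewer than $2\tau$ goods are crowded. Since $I$ is independent, $o^I$ is loose on each of them, and we allocate them using Lemma 3.3.

For any other good $g$, let $b$ be the largest power of two that is at most $\max(1,m_g/(4n))$. If $o_{ig}\le\theta_im_g$, give bidder $i$ exactly $\lfloor\theta_im_g\rfloor\ge o_{ig}$ units. Otherwise give him $o_{ig}$ rounded up to a multiple of $b$. The number of units used is at most

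$$\sum_i\theta_im_g+\sum_{i\in I}o_{ig}+n(b-1)\le\frac{m_g}4+\frac{m_g}2+\frac{m_g}4=m_g .$$

Since $m_g<8nb\le4n^2b$, each rounded quantity belongs to $G_g(b)$.

Finally, the inequality $o_{ig}>\theta_im_g$ holds for at most $\sigma_i/\theta_i<8\tau$ goods. Counting the crowded goods as well, each bundle has fewer than $10\tau$ exceptional coordinates, and so it is simple. $\square$

Since $\kappa>\sqrt d$, the choice $\tau=\lceil2\sqrt d/\epsilon\rceil$ gives a $\frac1{(1+\epsilon)\kappa}$-approximation with $(nd\log m)^{O(\sqrt d/\epsilon)}$ queries, for every $0<\epsilon\le1$.

## References

Alon, N. (1990). Transversal numbers of uniform hypergraphs. *Graphs and Combinatorics*, 6, 1–4.

Bartal, Y., Gonen, R., & Nisan, N. (2003). Incentive compatible multi unit combinatorial auctions. In *TARK*.

Chakrabarti, A., Khot, S., & Sun, X. (2003). Near-optimal lower bounds on the multi-party communication complexity of set disjointness. In *IEEE Conference on Computational Complexity*.

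Dobzinski, S., & Nisan, N. (2010). Mechanisms for multi-unit auctions. *Journal of Artificial Intelligence Research*, 37, 85–98.

Krysta, P., Telelis, O., & Ventre, C. (2015). Mechanisms for multi-unit combinatorial auctions with a few distinct goods. *Journal of Artificial Intelligence Research*, 53, 721–744.

Kushilevitz, E., & Nisan, N. (1997). *Communication Complexity*. Cambridge University Press.

Lehmann, D., O'Callaghan, L. I., & Shoham, Y. (2002). Truth revelation in approximately efficient combinatorial auctions. *Journal of the ACM*, 49(5), 577–602.

Nisan, N. (2002). The communication complexity of approximate set packing and covering. In *ICALP*.

Nisan, N., & Ronen, A. (2007). Computationally feasible VCG mechanisms. *Journal of Artificial Intelligence Research*, 29, 19–47.

Nisan, N., & Segal, I. (2006). The communication requirements of efficient allocations and supporting prices. *Journal of Economic Theory*, 129(1), 192–224.

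Qiu, F. V., & Weinberg, S. M. (2024). Settling the communication complexity of VCG-based mechanisms for all approximation guarantees. In *STOC*. arXiv:2404.00831.
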